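\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\R{{\bf R}}
\def\P{{\bf P}}
\def\ep{\varepsilon}

\begin{document}

\title[Second Order L\'evy Inequality]{A SHARP L\'EVY INEQUALITY OF SECOND ORDER ON THE SPHERE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a sharp form of L\'evy's concentration inequality for sets invariant
under a reflection group without fixed vectors. The extremal role passes from
linear functions to a quadratic harmonic. For unconditional sets in $\R^n$ with
even $n$, the bound is attained at every distance. The method also solves the
isoperimetric problem for the Dirichlet process with the Fisher--Rao distance,
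for all values of the measure and of the radius.
\end{abstract}

\maketitle

\section{{\bf Introduction}}

Let $S^{n-1}$, $n\geq2$, be the unit sphere in $\R^n$ with the geodesic distance
$d$ and the uniform probability measure $\sigma_{n-1}$. For $q>0$ put
$$
T_q(r)=\frac{\int_r^{\pi/2}\cos^{q-1}\psi\,d\psi}
{\int_{-\pi/2}^{\pi/2}\cos^{q-1}\psi\,d\psi},\qquad 0\leq r\leq\frac\pi2 .
$$
The isoperimetric theorem of L\'evy and Schmidt implies that any two Borel sets
$A,B\subset S^{n-1}$ at distance at least $r$ satisfy
\begin{equation}\label{levy}
\sigma_{n-1}(A)\,\sigma_{n-1}(B)\leq T_{n-1}(r/2)^2 .
\end{equation}
This is an exact form of the concentration of measure on the sphere, cf. [G], [L].
Equality holds for two opposite caps of equal size, that is, for the sets where a
linear function is large and small.

Second order concentration asks what happens when linear functions are excluded.
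Bobkov, Chistyakov and G\"otze [B-C-G] treated functions that are orthogonal to
the affine ones and have a bounded Hessian. Their Poincar\'e-type inequalities are
attained on quadratic harmonics, while their deviation bounds hold up to constants.
It is natural to ask whether \eqref{levy} itself has an exact counterpart in which a
quadratic harmonic is extremal. We show that it does, when linear functions
are excluded by mirror symmetries.

A finite group generated by orthogonal reflections of $\R^n$ is called
{\it essential} if it fixes no nonzero vector. The basic example is the group of
sign changes of the coordinates, whose invariant sets and functions are called
unconditional. Another example is the permutation group acting on the hyperplane
$x_1+\dots+x_{n+1}=0$.

\begin{theorem}\label{sphere}
Let $A,B\subset S^{n-1}$ be Borel sets invariant under an essential reflection
group. If $d(A,B)\geq r$, $0<r<\pi/2$, then
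\begin{equation}\label{main}
\sigma_{n-1}(A)\,\sigma_{n-1}(B)\leq T_{n/2}(r)^2 .
\end{equation}
Consequently, every $1$-Lipschitz function $f$ on $S^{n-1}$ that is invariant
under such a group satisfies
\begin{equation}\label{lip}
\inf_{m\in\R}\sigma_{n-1}\{|f-m|>t\}\leq 2\,T_{n/2}(2t),\qquad 0<t<\pi/4 .
\end{equation}
When $n$ is even, both bounds are attained in the unconditional class, for all
$r$ and $t$.
\end{theorem}

The cases of equality come from the harmonic polynomial
$$
Q(\theta)=\theta_1^2+\dots+\theta_{n/2}^2-\theta_{n/2+1}^2-\dots-\theta_n^2 .
$$
They are $A=\{Q\leq-\sin r\}$, $B=\{Q\geq\sin r\}$ and $f=\frac12\arcsin Q$. Thus,
for even $n$, unconditional functions on $S^{n-1}$ obey the same optimal bound as
arbitrary functions on a sphere of dimension $n/2$ and radius $1/2$. In Gromov's
language, \eqref{lip} determines all observable diameters of the spherical orthant.
The substitution $\cos\psi=\cos r\cos\phi$ shows that $2T_q(r)\leq\cos^qr$. So the
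right-hand side of \eqref{lip} is at most $e^{-nt^2}$, and the classical exponent
is doubled.

Next, let $\gamma_n$ be the standard Gaussian measure on $\R^n$, and let $\Phi$ be
the distribution function of a standard normal variable $Z$.

\begin{theorem}\label{gauss}
If Borel sets $A,B\subset\R^n$ are invariant under an essential reflection group
and lie at Euclidean distance at least $r>0$, then
\begin{equation}\label{gau}
\gamma_n(A)\,\gamma_n(B)\leq\Phi(-r/\sqrt2)^2 .
\end{equation}
Consequently, for every invariant $1$-Lipschitz function $f$ and all $t>0$,
$$
\inf_{m\in\R}\gamma_n\{|f-m|>t\}\leq\P\{|Z|>\sqrt2\,t\}.
$$
No smaller bounds hold in all dimensions, whatever groups are chosen.
\end{theorem}

The center $m$ has to depend on $t$, as the example $f(x)=|x_1|$ shows.

Both theorems are derived from a comparison with beta distributions which covers
all pairs of measures. For the Dirichlet process this comparison is exact, and no
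symmetry is needed. Let $\Lambda$ be an atomless Borel measure of total mass
$q\in(0,\infty)$ on a Polish space $E$. The Dirichlet process [Fe] is the random
probability measure $P$ on $E$ such that, for every finite Borel partition
$(S_i)$, the vector $(P(S_i))$ has the Dirichlet distribution with parameters
$(\Lambda(S_i))$. Let $\Pi$ be its law. The Fisher--Rao distance is
$$
d(P,P')=\arccos\int\sqrt{dP\,dP'} .
$$

\begin{theorem}\label{dirichlet}
Let $A,B$ be Borel sets of probability measures on $E$, of positive $\Pi$-measure,
with $d(A,B)\geq r$, $0<r<\pi/2$. Then there exist a Borel set $S\subset E$ and
$\phi\in(0,\frac\pi2-r)$ such that the sets
$$
A^*=\{P:P(S)\leq\sin^2\phi\},\qquad B^*=\{P:P(S)\geq\sin^2(\phi+r)\}
$$
satisfy $d(A^*,B^*)\geq r$, $\Pi(A^*)=\Pi(A)$ and $\Pi(B^*)\geq\Pi(B)$. Moreover, if
$q\geq1$, the largest possible value of $\Pi(A)\Pi(B)$ is $T_q(r)^2$.
\end{theorem}

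So the sets $\{P(S)\leq c\}$ play for $\Pi$ the role that caps play on the sphere.
For comparison, Stannat [S] showed that $\Pi$ satisfies a Poincar\'e inequality for
this geometry, but no logarithmic Sobolev inequality.

Let us comment on earlier work with symmetries. Barthe [B] solved the Gaussian
isoperimetric problem for unconditional sets and $\ell^\infty$-enlargements, and
raised the Euclidean question. Its version for the perimeter has been studied in
[B-J], [H], and recently in [B-C-J], [M]. On the sphere, the perimeter of
antipodally symmetric sets is the subject of Viana's paper [V]. Perimeter
inequalities cannot be integrated to give \eqref{gau}. Indeed, for large $t$ the set
$\{|x_1|\geq t\}$ has asymptotically the same perimeter as a half-space of equal
measure, so the gain in the exponent is lost. The correct exponent was found by
Lehec [Le], whose symmetric property $(\tau)$ yields
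$\gamma_n(A)\gamma_n(B)\leq e^{-r^2/2}$ for all origin-symmetric sets; see also [Fa].
This bound exceeds \eqref{gau} by a factor of order $1+r^2$. On the other hand, it
needs no reflections. We do not know whether \eqref{main} and \eqref{gau} hold for
all origin-symmetric sets.

The proofs use the localization lemma of Lov\'asz and Simonovits [L-S] in
logarithmic coordinates on a fundamental chamber. For unconditional sets such
coordinates are a well-known device, cf. [C-F-M], [K]. Along a segment in these
coordinates, one Laplace transform controls both the density and the spherical
distance. We replace it by a Laplace transform with two atoms, in the manner of
the Markov--Krein theory [K-S], and this produces the beta distributions. Their
elementary properties are collected in Section 2. The comparison is proved on the
line in Section 3 and in all dimensions in Section 4. In Section 5 we show that the
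symmetric beta distribution maximizes the product of the tails. Theorems 1.1--1.2
are proved in Section 6, and Theorem 1.3 in Section 7. An inequality for the hazard
rate of $T_q$ is postponed to the Appendix (Section 8).

\section{{\bf Beta Distributions as Model Spaces}}

Fix $q>0$. Let $\beta$ be a beta random variable with parameters
$(\alpha,q-\alpha)$, $0<\alpha<q$. We use three coordinates, related by
$$
\beta=\sin^2\phi=\frac{1+\sin\psi}2=\frac{1+\tanh z}2,\qquad \psi=2\phi-\frac\pi2 .
$$
The density of $z$ is proportional to $e^{\tau z}\cosh^{-q}z$, where
$\tau=2\alpha-q\in(-q,q)$. Since $\cos\psi=1/\cosh z$, we have
\begin{equation}\label{aff}
\frac{\cosh\frac{z_1+z_2}2}{\sqrt{\cosh z_1\cosh z_2}}
=\cos\frac{\psi_2-\psi_1}2=\cos(\phi_2-\phi_1).
\end{equation}

Let $0<r<\pi/2$. A pair $(a,b)$ of positive numbers will be called
{\it $r$-admissible} if, for some $\alpha\in(0,q)$ and $\phi\in(0,\frac\pi2-r)$,
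\begin{equation}\label{adm}
a\leq\P\{\beta\leq\sin^2\phi\},\qquad b\leq\P\{\beta\geq\sin^2(\phi+r)\}.
\end{equation}
This property is symmetric in $a$ and $b$, and it is preserved when $a$, $b$ or $r$
is decreased.

An {\it $r$-window} is an interval $(z_1,z_2)$ for which \eqref{aff} equals $\cos r$.
Given a window and any $\tau\in\R$, denote by $L(\tau),M(\tau),R(\tau)$ the integrals
of $e^{\tau z}\cosh^{-q}z$ over $(-\infty,z_1)$, $(z_1,z_2)$ and $(z_2,\infty)$.
Here $L$ or $R$ may be infinite.

\begin{lemma}\label{tilt}
Let $a,b,c>0$ and $a+b+c=1$. The pair $(a,b)$ is $r$-admissible if and only if,
for some $r$-window and some real $\tau$,
\begin{equation}\label{odds}
\frac{L(\tau)}{M(\tau)}\geq\frac ac,\qquad\frac{R(\tau)}{M(\tau)}\geq\frac bc .
\end{equation}
In this case one may also require that $|\tau|<q$ and $L(\tau)/R(\tau)=a/b$.
\end{lemma}

\begin{proof}
Clearly \eqref{adm} implies \eqref{odds}. Conversely, $L/M$ is non-increasing and
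$R/M$ is non-decreasing on $\R$. On $(-q,q)$ the ratio $L/R$ decreases continuously
from $\infty$ to $0$, so it equals $a/b$ at some $\tau'$. If $\tau'\leq\tau$, the
first inequality in \eqref{odds} holds at $\tau'$. If $\tau'\geq\tau$, the second
one does. At $\tau'$ they are equivalent, so both hold, and they give
$L\geq a(L+M+R)$ and $R\geq b(L+M+R)$.
\end{proof}

\begin{lemma}\label{spread}
If $(a,b)$ is $r$-admissible, $a'+b'=a+b$ and $0<a'\leq\min(a,b)$, then $(a',b')$
is $r$-admissible.
\end{lemma}

\begin{proof}
We may assume that $a'<\min(a,b)$. Take a window and $\tau$ as in the last
assertion of Lemma \ref{tilt}, and put $F=c(L+R)-(a+b)M$. Then $F(\tau)\geq0$.
Choose $\tau_1<\tau<\tau_2$ in $(-q,q)$ at which $L/R$ equals $b'/a'$ and $a'/b'$.
There are $c_1,c_2>0$ such that the convex function
$c_1e^{(\tau_1-\tau)z}+c_2e^{(\tau_2-\tau)z}$ equals $1$ at both ends of the window.
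It is then at most $1$ inside the window and at least $1$ outside. Hence
$$
c_1F(\tau_1)+c_2F(\tau_2)\geq F(\tau)\geq0 .
$$
If $F(\tau_2)\geq0$, then $(a',b')$ is $r$-admissible. If $F(\tau_1)\geq0$, then
$(b',a')$ is.
\end{proof}

\begin{lemma}\label{closed}
Suppose that $(a_j,b_j)$ is $r_j$-admissible, $a_j\to a>0$, $b_j\to b>0$ and
$r_j\to r\in(0,\pi/2)$. Then $(a,b)$ is $r$-admissible.
\end{lemma}

\begin{proof}
Along a subsequence, the parameters in \eqref{adm} converge to some
$\alpha\in[0,q]$ and $\phi\in[0,\frac\pi2-r]$. Markov's inequality gives
$b_j\leq\alpha_j/(q\sin^2r_j)$, so $\alpha>0$. Similarly $\alpha<q$. Now
\eqref{adm} passes to the limit, and $\phi$ is not an endpoint since $a,b>0$.
\end{proof}

\section{{\bf Laplace Transforms on the Line}}

By a {\it Laplace sum} on $\R^m$ we mean a finite sum
$G(\xi)=\sum_jc_je^{\langle v_j,\xi\rangle}$ with $c_j>0$ and $v_j\in\R^m$.
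Its {\it affinity} is
$$
\kappa(\xi,\eta)=\frac{G(\frac{\xi+\eta}2)}{\sqrt{G(\xi)G(\eta)}}\in(0,1].
$$
We consider probability measures of the form
\begin{equation}\label{class}
d\mu(\xi)=G(\xi)^{-q}\,e^{-U(\xi)}\,d\xi,\qquad\xi\in\Omega,
\end{equation}
where $U$ is a finite convex function on an open convex set $\Omega\subset\R^m$.
Two subsets $A,B$ of $\Omega$ are {\it $r$-separated} if $\kappa\leq\cos r$ on
$A\times B$. In this section $m=1$.

\begin{lemma}\label{two}
Let $G$ be a Laplace sum on $\R$ with $\kappa(-1,1)=\cos r$, $0<r<\pi/2$. There
exist an $r$-window $(z_0-w,z_0+w)$ and an affine function $l$ such that
$$
\widetilde G(t)=e^{l(t)}\cosh(z_0+wt)
$$
satisfies $G\leq\widetilde G$ on $[-1,1]$ and $G\geq\widetilde G$ outside $[-1,1]$.
\end{lemma}

\begin{proof}
As $r>0$, the sum $G$ has at least two distinct exponents, and $g=\log G$ is
strictly convex. So the numbers
$$
\Delta_\pm=g(\pm1)-g(0)\mp g'(0)
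$$
are positive. Their sum is $\Delta=-2\log\cos r$.

For $z\in\R$ define $w=w(z)>0$ by $\sinh w=\tan r\cosh z$. Since
$$\cosh(z-w)\cosh(z+w)=\cosh^2z+\sinh^2w,$$
the interval $(z-w,z+w)$ is an $r$-window. The function
$$
\delta(z)=\log\cosh(z+w)-\log\cosh z-w\tanh z
$$
is continuous, and $\delta(z)+\delta(-z)=\Delta$. As $z\to\infty$, we have
$w=z+O(1)$ and $0\leq\delta(z)\leq w^2/(2\cosh^2z)\to0$. Hence
$\delta(z_0)=\Delta_+$ for some $z_0$, and then $\delta(-z_0)=\Delta_-$. Choose $l$
so that $G-\widetilde G$ has a double zero at $0$. By the choice of $z_0$, this
difference also vanishes at $\pm1$.

Suppose that $G\neq\widetilde G$, and order the terms of the exponential sum
$G-\widetilde G$ by their exponents. At most two coefficients are negative, so
there are at most four changes of sign. By Descartes' rule for exponential sums,
the number of real zeros, counted with multiplicity, does not exceed the number
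of sign changes. Therefore there are exactly four changes, both extreme
coefficients are positive, and there are no further zeros. Thus $G-\widetilde G$
has the sign of $t^2(t^2-1)$.
\end{proof}

\begin{lemma}\label{gap}
Let $\mu$ be of the form \eqref{class} on the line. If $t_1<t_2$ lie in $\Omega$ and
$\kappa(t_1,t_2)\leq\cos r$, then the pair
$\big(\mu(-\infty,t_1],\,\mu[t_2,\infty)\big)$ is $r$-admissible.
\end{lemma}

\begin{proof}
Increasing $r$ and making an affine change of the variable, we may assume that
$t_1=-1$, $t_2=1$ and $\kappa(-1,1)=\cos r$. Let $U_0$ be the affine function that
agrees with $U$ at $\pm1$. By convexity and Lemma \ref{two}, the density of $\mu$ is at
least $\widetilde G^{-q}e^{-U_0}$ on $[-1,1]$, and at most this function elsewhere.
In the variable $z=z_0+wt$, the latter is a multiple of $e^{\tau z}\cosh^{-q}z$ for
some real $\tau$. This gives \eqref{odds}, and Lemma \ref{tilt} applies.
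\end{proof}

\begin{proposition}\label{line}
Let $\mu$ be of the form \eqref{class} on the line, and let $A,B$ be $r$-separated
Borel sets. If $0<a<\mu(A)$ and $0<b<\mu(B)$, then $(a,b)$ is $r$-admissible.
\end{proposition}

\begin{proof}
We may assume that $A,B$ are compact and that $a\leq b$. The sets are disjoint,
since $\kappa(t,t)=1$. List from left to right the components $J_1,\dots,J_N$ of
$\R\setminus(A\cup B)$ that have one endpoint in $A$ and the other in $B$. Here
$1\leq N<\infty$. Let $c_i=\mu(J_i)$, and let $a_i\leq b_i$ be the masses of the two
half-lines that form the complement of $J_i$. By Lemma \ref{gap}, every pair
$(a_i,b_i)$ is $r$-admissible. Also, with $c=1-a-b$,
\begin{equation}\label{sum}
c_1+\dots+c_N<c .
\end{equation}

Suppose that $(a,b)$ is not $r$-admissible. By \eqref{sum}, the pair $(a_i,b_i)$ can be
scaled down to have sum $a+b$. If $a_i/b_i\geq a/b$, the smaller entry of the scaled
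pair is at least $a$, which contradicts Lemma \ref{spread}. Hence
$a_i/b_i<a/b\leq1$. If $a_i/c_i\geq a/c$, it follows that $b_i/c_i>b/c$, which
contradicts Lemma \ref{tilt}. Therefore $a_i<ac_i/c$ for all $i$, and
$$
a_1+\dots+a_N<a .
$$

Now remove from $\R$ every $J_i$, together with the lighter of its two half-lines.
What remains is an interval that meets no $J_i$, so it cannot meet both $A$ and $B$.
Hence one of these sets is covered by the lighter half-lines and has measure less
than $a$. This is impossible, as $a\leq b$.
\end{proof}

\section{{\bf Localization}}

We use the lemma of Lov\'asz and Simonovits in the following form ([L-S], see also
[K-L-S, Lemma 2.1]).

\begin{lemma}\label{LS}
Let $g_1,g_2$ be lower semicontinuous integrable functions on $\R^m$ with positive
integrals. Then there exist $\xi_0,\xi_1\in\R^m$ and an affine function
$l:[0,1]\to[0,\infty)$ such that
$$
\int_0^1g_i\big((1-t)\xi_0+t\xi_1\big)\,l(t)^{m-1}\,dt>0,\qquad i=1,2 .
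$$
\end{lemma}

\begin{proposition}\label{general}
Let $\mu$ be a probability measure of the form \eqref{class} on $\R^m$. If $A,B$ are
$r$-separated Borel sets of positive measure, then $(\mu(A),\mu(B))$ is
$r$-admissible.
\end{proposition}

\begin{proof}
Fix $0<a<\mu(A)$, $0<b<\mu(B)$ and $0<r'<r$. By Lemma \ref{closed}, it is enough to
show that $(a,b)$ is $r'$-admissible. Small neighbourhoods of suitable compact
subsets of $A$ and $B$ give $r'$-separated open sets $A',B'$ with $\mu(A')>a$ and
$\mu(B')>b$, contained in a compact convex set $K\subset\Omega$. The density $p$ of
$\mu$ is continuous on $\Omega$. So the functions
$$
g_1=(1_{A'}-a1_K)\,p,\qquad g_2=(1_{B'}-b1_K)\,p
$$
satisfy the hypotheses of Lemma \ref{LS}.

Put $\xi_t=(1-t)\xi_0+t\xi_1$, and let $\nu$ be the probability measure on $[0,1]$ with
density proportional to $l(t)^{m-1}p(\xi_t)1_K(\xi_t)$. Then
$$
\nu\{t:\xi_t\in A'\}>a,\qquad\nu\{t:\xi_t\in B'\}>b .
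$$
The function $t\mapsto G(\xi_t)$ is a Laplace sum with affinity $\kappa(\xi_s,\xi_t)$,
and $-\log l$ is convex. Thus $\nu$ has the form \eqref{class} on the interior of its
support, with the same $q$. It remains to apply Proposition \ref{line}.
\end{proof}

\section{{\bf Extremality of the Symmetric Model}}

In this section we prove:

\begin{proposition}\label{product}
If $q\geq1$, every $r$-admissible pair satisfies $ab\leq T_q(r)^2$.
\end{proposition}

Put $k=q-1\geq0$ and fix $\tau=2\alpha-q\in(-q,q)$. The angle $\psi$ has the density
$$
p(\psi)=e^{-V(\psi)}=C\,e^{\tau z(\psi)}\cos^k\psi,\qquad
V'(\psi)=\frac{k\sin\psi-\tau}{\cos\psi}.
$$
Let $p_0$ be this density for $\tau=0$, and let $T=T_q$, so that $T'=-p_0$. For
$-\frac\pi2<x<y<\frac\pi2$ we now write
$$
L(x)=\int_{-\pi/2}^xp,\qquad R(y)=\int_y^{\pi/2}p,
$$
$$
u=\frac{x+y}2,\qquad r=\frac{y-x}2,\qquad s=\frac{\sin u}{\cos r}.
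$$
We have to show that $L(x)R(y)\leq T(r)^2$.

The variable $s$ describes the midpoint of the window in the coordinate $z$:
\begin{equation}\label{s}
s=\frac{\tan x+\tan y}{\sec x+\sec y}=\tanh\frac{z(x)+z(y)}2 .
\end{equation}
Since $\cos x\cos y=(1-s^2)\cos^2r$, this gives the factorization
\begin{equation}\label{factor}
\sqrt{p(x)p(y)}=W(s)\,p_0(r),\qquad W(s)=\frac{p(\arcsin s)}{p_0(0)} .
\end{equation}
Note that $W'(s)$ has the sign of $\tau-ks$.

Introduce the hazard rates
$$
h_-(x)=\frac{p(x)}{L(x)},\qquad h_+(y)=\frac{p(y)}{R(y)},\qquad
h_0(r)=\frac{p_0(r)}{T(r)} .
$$
Their logarithmic derivatives are $-\lambda_-$, $\lambda_+$ and $\lambda_0$, where
$$
\lambda_-=h_-+V'(x),\qquad\lambda_+=h_+-V'(y),\qquad\lambda_0=h_0-k\tan r .
$$
Call a point $(x,y)$ {\it stationary} if $h_-(x)=h_+(y)$, and denote this common
value by $h$. At a stationary point,
\begin{gather}
\lambda_--\lambda_+=(\sec x+\sec y)(ks-\tau),\label{i1}\\
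\lambda_-\cos x+\lambda_+\cos y=(h-k\tan r)(\cos x+\cos y),\label{i2}\\
D:=\lambda_-\cos x-\lambda_+\cos y=h(\cos x-\cos y)+k(\sin x+\sin y)-2\tau .\label{i3}
\end{gather}

\begin{lemma}\label{sign}
Let $(x,y)$ be stationary. If $u=0$, then $\tau=0$. If $u<0$, then $ks>\tau$.
\end{lemma}

\begin{proof}
Let $u\leq0$ and $0<v<x+\pi/2$. By \eqref{s}, the derivative
$$
\frac d{dv}\log\frac{p(y+v)}{p(x-v)}=-V'(y+v)-V'(x-v)
$$
has the sign of $\tau-k\sin u/\cos(r+v)$. For $u=0$ this is the sign of $\tau$, and
then so is the sign of $R(y)/p(y)-L(x)/p(x)$. If $u<0$ and $ks\leq\tau$, the
derivative is non-negative, so $p(y+v)/p(y)\geq p(x-v)/p(x)$. Since also
$\frac\pi2-y>x+\frac\pi2$, integration gives $R(y)/p(y)>L(x)/p(x)$, a contradiction.
\end{proof}

The next lemma is proved in the Appendix.

\begin{lemma}\label{mills}
For $0<r<\pi/2$ we have $\lambda_0(r)>0$. Moreover, for all $h\geq h_0(r)$,
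$$
H(h,r):=h(h-k\tan r)\sin r\cos r+h\cos2r-k\sin2r>0 .
$$
\end{lemma}

\begin{proof}[Proof of Proposition \ref{product}]
Suppose that the ratio $\sqrt{LR}/T$ exceeds $1$ somewhere. We first locate a point of
maximum. Then we follow the stationary points from there up to $r=\pi/2$.

\smallskip
{\it Step 1: the boundary.} The ratio is continuous on the triangle
$-\frac\pi2\leq x\leq y\leq\frac\pi2$, except at the vertex $r=\pi/2$. It is at most
$1$ on the diagonal and vanishes on the other two sides. Near the vertex put
$x=-\frac\pi2+2\ep_1$ and $y=\frac\pi2-2\ep_2$, so that
$\ep=\ep_1+\ep_2=\frac\pi2-r$. With $\alpha'=q-\alpha$, we have
$$
L(x)\sim\frac{\ep_1^{2\alpha}}{\alpha\,{\rm B}(\alpha,\alpha')},\qquad
R(y)\sim\frac{\ep_2^{2\alpha'}}{\alpha'\,{\rm B}(\alpha,\alpha')} .
$$
Since $\ep_1^\alpha\ep_2^{\alpha'}\leq\alpha^\alpha(\alpha')^{\alpha'}(\ep/q)^q$, it
follows that
$$
\sqrt{LR}\leq(1+o(1))\,\Gamma(q)\,(\ep/q)^q\,e^{\chi(\alpha)+\chi(\alpha')},
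$$
where $\chi(\alpha)=(\alpha-\frac12)\log\alpha-\log\Gamma(\alpha)$. The tail $T(r)$ is
asymptotic to the same expression with $\alpha=\alpha'=q/2$. By the trapezoidal
rule,
$$
\chi''(\alpha)=\frac1\alpha+\frac1{2\alpha^2}-\sum_{j\geq0}\frac1{(\alpha+j)^2}<0 .
$$
So the upper limit of the ratio at the vertex is at most $1$. Hence the maximum is
attained at an interior point. Denote its half-length by $r_1$.

\smallskip
{\it Step 2: the point of maximum.} The first derivatives of
$\log L+\log R-2\log T$ vanish there, so $h_-=h_+=h_0$. By \eqref{factor},
\begin{equation}\label{start}
\sqrt{LR}=W(s)\,T(r)\qquad\text{at the point of maximum}.
\end{equation}
Replacing $(\psi,\tau)$ by $(-\psi,-\tau)$ if necessary, we may assume that $u\leq0$.
If $u=0$, then $\tau=0$ by Lemma \ref{sign}, and the ratio equals $1$. Hence $u<0$, and
Lemma \ref{sign} with \eqref{i1} gives $\lambda_->\lambda_+$.

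The second derivative in the direction $(-\delta_-,\delta_+)$ is non-positive, that is,
$$
\lambda_-\delta_-^2+\lambda_+\delta_+^2\geq\tfrac12\,\lambda_0(\delta_-+\delta_+)^2 .
$$
In particular $\lambda_\pm>0$. The choice $\delta_\pm=\lambda_\mp$ gives
$2\lambda_-\lambda_+\geq\lambda_0(\lambda_-+\lambda_+)$. After multiplication by
$\cos x+\cos y$ and an application of \eqref{i2}, this becomes
$(\lambda_--\lambda_+)D\leq0$. Therefore $D\leq0$.

\smallskip
{\it Step 3: the curve of stationary points.} Starting at the point of maximum, solve
$$
\frac{dx}{dr}=-\frac{2\lambda_+}{\lambda_-+\lambda_+},\qquad
\frac{dy}{dr}=\frac{2\lambda_-}{\lambda_-+\lambda_+}
$$
in the part of the open triangle where $\lambda_-+\lambda_+>0$. Let $[r_1,r_*)$ be the
maximal interval of existence. The solution keeps $y-x=2r$ and $h_-=h_+$. By
\eqref{s}, the derivative $ds/dr$ has the sign of $D$. By \eqref{factor},
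\begin{equation}\label{deriv}
\frac d{dr}\sqrt{LR}=-h\sqrt{LR}=-W(s)\,p_0(r).
\end{equation}

Suppose that $D\leq0$ on $[r_1,r_2]$. Then $s$ does not increase there, so $u<0$. By
Lemma \ref{sign}, $W(s)$ does not decrease in $r$. Now \eqref{deriv} gives
$$
\frac d{dr}\big(\sqrt{LR}-WT\big)=-T\,\frac{dW}{dr}\leq0 .
$$
In view of \eqref{start}, $\sqrt{LR}\leq WT$, which means that
\begin{equation}\label{hh}
h\geq h_0(r)\qquad\text{on }[r_1,r_2].
\end{equation}

Assume in addition that $D(r_2)=0$; the case $r_2=r_1$ is allowed. By \eqref{i2},
at this point
$$
\lambda_-\cos x=\lambda_+\cos y=(h-k\tan r)\cos u\cos r>0 .
$$
So the velocity of the curve is a positive multiple of $(-\cos x,\cos y)$. If the
velocity is normalized to be this vector, the derivative of $h$ is $h\lambda_+\cos y$.
By \eqref{i3}, the derivative of $D$ is then
$$
h\lambda_+\cos y\,(\cos x-\cos y)+h(\sin x\cos x+\sin y\cos y)-k(\cos^2x-\cos^2y).
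$$
The three expressions in brackets are $2\sin u\sin r$, $\sin2u\cos2r$ and
$\sin2u\sin2r$. Hence the derivative equals $H(h,r)\sin2u$. It is negative by
\eqref{hh} and Lemma \ref{mills}.

It follows that $D<0$ immediately after $r_1$, and that $D$ cannot return to zero.
Thus $D<0$ on $(r_1,r_*)$, and $W(s)$ is strictly increasing along the curve.

\smallskip
{\it Step 4: the contradiction.} Along the curve $\lambda_->\lambda_+$, so \eqref{i2}
and \eqref{hh} give $\lambda_-\geq\lambda_0(r)>0$. Then $D\leq0$ gives $\lambda_+>0$.
Hence $x$ decreases and $y$ increases. If $r_*<\pi/2$, the sum $\lambda_-+\lambda_+$
stays away from zero, so the curve must tend to the boundary of the triangle. As
$u<0$, we have $y<r_*$, and therefore $x\to-\pi/2$. But then $h_-\to\infty$ while
$h_+$ is bounded, which is impossible. So $r_*=\pi/2$, and $LR\to0$ at the end of the
curve. Integrating \eqref{deriv}, we get
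$$
\sqrt{LR}\,\big|_{r=r_1}=\int_{r_1}^{\pi/2}W(s(r))\,p_0(r)\,dr>W(s(r_1))\,T(r_1).
$$
This contradicts \eqref{start}.
\end{proof}

\section{{\bf Proof of Theorems 1.1--1.2}}

We begin with a statement about arbitrary subsets of a spherical simplex of diameter
at most $\pi/2$. Let $\omega_1,\dots,\omega_n$ be a basis of $\R^n$, $n\geq2$, with
\begin{equation}\label{acute}
\langle\omega_i,\omega_j\rangle\geq0\qquad\text{for all }i,j .
\end{equation}
Let $\mathcal C$ be the open cone of the points $x(\xi)=\sum_ie^{\xi_i}\omega_i$,
$\xi\in\R^n$.

\begin{proposition}\label{simplex}
Let $w\geq0$ be a function on $\mathcal C$, homogeneous of degree $2q-n$ with $q>0$,
such that $w(x(\xi))$ is log-concave in $\xi$. Suppose that $d\mu=w\,d\sigma_{n-1}$ is a
probability measure on $\mathcal C\cap S^{n-1}$. If Borel sets $A,B$ of positive measure
satisfy $d(A,B)\geq r$, $0<r<\pi/2$, then $(\mu(A),\mu(B))$ is $r$-admissible.
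In particular, for $q\geq1$,
$$
\mu(A)\,\mu(B)\leq T_q(r)^2 .
$$
\end{proposition}

\begin{proof}
Parametrize the simplex by $x(\xi)/|x(\xi)|$ with $\xi_n=0$. The radial projection of an
affine hyperplane to the sphere has Jacobian proportional to $|x|^{-n}$. So the density
of $\mu$ in the variables $\xi_1,\dots,\xi_{n-1}$ is proportional to
$$
|x(\xi)|^{-2q}\,w(x(\xi))\,e^{\xi_1+\dots+\xi_{n-1}} .
$$
By \eqref{acute},
$$
G(\xi)=|x(\xi)|^2=\sum_{i,j}\langle\omega_i,\omega_j\rangle\,e^{\xi_i+\xi_j}
$$
is a Laplace sum. Thus $\mu$ has the form \eqref{class} on the interior of its support.
Using \eqref{acute} again, together with the arithmetic-geometric mean inequality, we get
$$
\langle x(\xi),x(\eta)\rangle
=\sum_{i,j}\langle\omega_i,\omega_j\rangle\,\frac{e^{\xi_i+\eta_j}+e^{\xi_j+\eta_i}}2
\geq G\Big(\frac{\xi+\eta}2\Big).
$$
Hence $\kappa(\xi,\eta)$ does not exceed the cosine of the angle between $x(\xi)$ and
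$x(\eta)$. So $A$ and $B$ are $r$-separated, and Propositions \ref{general} and
\ref{product} apply.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sphere}]
The chambers of an essential reflection group are simplicial cones that tile $\R^n$
and are permuted transitively by the group. The inner normals to the walls of a chamber
form a basis with pairwise non-positive inner products, cf. [Hu, Chapter 1]. The chamber
is generated by the dual basis. This basis satisfies \eqref{acute}, because a positive
definite matrix with non-positive off-diagonal entries has an inverse with non-negative
entries. An invariant set occupies the same proportion of a chamber as of the whole
sphere. So \eqref{main} follows from Proposition \ref{simplex} with a constant weight
and $q=n/2$.

To prove \eqref{lip}, put $T=T_{n/2}(2t)$ and
$m_0=\sup\{v:\sigma_{n-1}\{f<v\}\leq T\}$. Then $\sigma_{n-1}\{f<m_0\}\leq T$. For
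$\ep>0$, the set $\{f<m_0+\ep\}$ has measure greater than $T$, and it lies at distance
at least $2t$ from $\{f\geq m_0+\ep+2t\}$. By \eqref{main}, the latter set has measure
at most $T$. Letting $\ep\to0$, we obtain \eqref{lip} with $m=m_0+t$.

Finally, let $n$ be even. The function $\frac\pi4-\frac12\arcsin Q$ is the distance to
the great sphere spanned by the first $n/2$ coordinates, so it is $1$-Lipschitz. The
variable $(1+Q)/2$ has the beta distribution with parameters $(n/4,n/4)$. Hence
$\arcsin Q$ has a density proportional to $\cos^{n/2-1}\psi$, which gives equality in
\eqref{main}. This density is symmetric and unimodal. So for $f=\frac12\arcsin Q$ the
infimum in \eqref{lip} is attained at $m=0$, with equality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gauss}]
For $N>n$, adjoin to the given group the sign changes of $N-n$ new coordinates. This
gives an essential reflection group of $\R^N$. The preimages of $A$ and $B$ under the map
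$$
\theta\mapsto\sqrt N\,(\theta_1,\dots,\theta_n),\qquad\theta\in S^{N-1},
$$
are invariant and lie at distance at least $r/\sqrt N$. As $N\to\infty$, the image of
$\sigma_{N-1}$ converges to $\gamma_n$ in total variation, while
$T_{N/2}(r/\sqrt N)\to\Phi(-r/\sqrt2)$. So \eqref{main} implies \eqref{gau}. The bound
for functions follows as above.

The function $|x|-\sqrt n$ is $1$-Lipschitz and invariant under all orthogonal maps. Under
$\gamma_n$ it converges in distribution to $Z/\sqrt2$. This shows that both bounds are
optimal.
\end{proof}

The weights in Proposition \ref{simplex} also allow some continuous symmetries. The complex
case of the next statement concerns the entanglement of a random bipartite pure state.

\begin{corollary}
Let $2\leq m\leq m'$, and let $S^{n-1}$ be the Hilbert--Schmidt unit sphere in the space of
real or complex $m\times m'$ matrices. Then \eqref{main} and \eqref{lip} hold for all sets
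and functions that depend only on the singular values.
\end{corollary}

\begin{proof}
Let $b=1$ in the real case and $b=2$ in the complex case, so that $n=bmm'$. The singular
values $x_1>\dots>x_m>0$ have a density on $S^{m-1}$ proportional to
$$
w(x)=\prod_{i<j}(x_i^2-x_j^2)^b\,\prod_ix_i^{b(m'-m+1)-1}.
$$
This weight is homogeneous of degree $n-m$. It is log-concave in $\xi_i=\log x_i$, since
$\log\sinh$ is concave on $(0,\infty)$. Two diagonal matrices are at the same distance as
their diagonals. So Proposition \ref{simplex} applies with $q=n/2$.
\end{proof}

\section{{\bf Proof of Theorem 1.3}}

First let $(p_1,\dots,p_n)$ have the Dirichlet distribution with positive parameters
$\alpha_i$ of sum $q$. The point $(\sqrt{p_1},\dots,\sqrt{p_n})$ has a density proportional
to $\prod_ix_i^{2\alpha_i-1}$ on the spherical orthant. This weight satisfies the hypotheses
of Proposition \ref{simplex}, and we obtain:

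\begin{corollary}\label{finite}
Let $\mu$ be a Dirichlet distribution with parameters of sum $q$. If Borel sets $A,B$ of
positive measure satisfy $\sum_i\sqrt{p_ip_i'}\leq\cos r$ for all $p\in A$ and $p'\in B$,
then $(\mu(A),\mu(B))$ is $r$-admissible.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{dirichlet}]
The statement is invariant under Borel isomorphisms of $E$. So we may assume that $E$ is the
space of infinite binary sequences and that $\Lambda/q$ is the fair coin-tossing measure.
Let $\pi_jP$ be the vector of masses that $P$ gives to the cylinders $S$ of length $j$, and put
$$
\kappa_j(P,P')=\sum_S\sqrt{P(S)P'(S)} .
$$
Both $\pi_j$ and $\kappa_j$ are continuous in the weak topology. The sequence $\kappa_j$ is
non-increasing by the Cauchy--Schwarz inequality. Its limit is $\cos d(P,P')$, by the
martingale convergence theorem for the densities with respect to $P+P'$.

Let $A_0\subset A$ and $B_0\subset B$ be compact sets of positive measure, and let $0<r'<r$.
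The increasing open sets $\{\kappa_j<\cos r'\}$ cover $A_0\times B_0$, so one of them contains
it. Corollary \ref{finite}, applied to $\pi_jA_0$ and $\pi_jB_0$, shows that
$(\Pi(A_0),\Pi(B_0))$ is $r'$-admissible. By the inner regularity of $\Pi$ and Lemma
\ref{closed}, the pair $(\Pi(A),\Pi(B))$ is $r$-admissible.

Take $\alpha$ and $\phi$ from \eqref{adm}. Decreasing $\phi$, we can turn the first inequality
into an equality while keeping the second. Since $\Lambda$ has no atoms, there is a set $S$
with $\Lambda(S)=\alpha$. Then $P(S)$ has the beta distribution with parameters
$(\alpha,q-\alpha)$, so $\Pi(A^*)=\Pi(A)$ and $\Pi(B^*)\geq\Pi(B)$. For $P\in A^*$ and
$P'\in B^*$,
$$
\int\sqrt{dP\,dP'}\leq\sqrt{P(S)P'(S)}+\sqrt{(1-P(S))(1-P'(S))}\leq\cos r ,
$$
so $d(A^*,B^*)\geq r$. For $q\geq1$, Proposition \ref{product} gives
$\Pi(A)\Pi(B)\leq T_q(r)^2$. Equality holds for $A^*,B^*$ with $\alpha=q/2$ and
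$\phi=\frac\pi4-\frac r2$.
\end{proof}

\section{{\bf Appendix. The Hazard Rate of the Symmetric Model}}

\begin{proof}[Proof of Lemma \ref{mills}]
The inequality $\lambda_0>0$ is clear for $k=0$. For $k>0$ it follows from
$$
k\tan r\int_r^{\pi/2}\cos^k\psi\,d\psi
<\int_r^{\pi/2}k\cos^{k-1}\psi\,\sin\psi\,d\psi=\cos^kr .
$$

As a function of $h$, $H(h,r)$ is a quadratic polynomial with a positive leading coefficient,
and $H(0,r)\leq0$. So it is enough to prove that $H(h_0(r),r)>0$. Consider the positive function
$$
Y(r)=\lambda_0\sin r\cos r=h_0\sin r\cos r-k\sin^2r .
$$
Since $h_0'=h_0\lambda_0$, we have $Y'(r)=H(h_0(r),r)$. Expressing $h_0$ through $Y$, we arrive
at the equation
\begin{equation}\label{ric}
Y'\sin r\cos r=Y(Y+1)-\big(2Y+k(1-Y)\big)\sin^2r .
\end{equation}
At any zero of $Y'$, differentiation of \eqref{ric} gives
$$
Y''\sin r\cos r=-\big(2Y+k(1-Y)\big)\sin2r=-\frac{Y(Y+1)\sin2r}{\sin^2r}<0 .
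$$
Hence, if $Y'(r_0)\leq0$ at some point, then $Y'<0$ on the whole interval $(r_0,\pi/2)$. As
$r\to\pi/2$, we have $h_0\cos r\to k+1$, so $Y\to1$. Therefore $Y>1$ on this interval. But then
the right-hand side of \eqref{ric}, which equals
$$
Y(Y+1-2\sin^2r)+k(Y-1)\sin^2r ,
$$
is positive. This contradiction shows that $Y'>0$ on $(0,\pi/2)$.
\end{proof}

\end{document}
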